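\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\OSigma}{{\overline{\Sigma}}}
\newcommand{\tN}{{\widetilde N}}
\newcommand{\tS}{{\widetilde S}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
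\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A $K$-theoretic deletion-restriction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denham, Garrousian and Schulze showed that the rational equivalence class of the variety of critical points of a hyperplane arrangement is given by the characteristic polynomial. We prove that the same formula holds exactly in equivariant $K$-theory, for one and only one Cohen--Macaulay module on this variety. The module has rank one and a linear resolution with combinatorial Betti numbers, for every arrangement and in every characteristic. As an application, we determine the cycle itself rather than its class: its Chow forms are explicit determinants. A larger module of the same kind has the whole Tutte polynomial as its Hilbert series.
\end{abstract}

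\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The critical points of a product of powers of linear forms are counted by matroid invariants. For general exponents one finds the beta invariant \cite{Va95,OT95}. When the exponents vary, the whole characteristic polynomial appears as the class of a biprojective variety \cite{DGS}. Such a class retains only the leading part of a Hilbert series, and only the degrees of the resultants of the variety. This paper refines the formula of \cite{DGS} in both respects: to an exact identity in $K$-theory, and to determinantal formulas for the resultants themselves.

Let $\K$ be an algebraically closed field of any characteristic. Let $\A$ be an essential central arrangement in a vector space $V$ of dimension $\ell$, given by $n\ge1$ nonzero linear forms $f_1,\dots,f_n$, and let $M\subset V$ be its complement. The critical points of the master function $\prod_i f_i^{\lambda_i}$ are the zeros of $\omega_\lambda=\sum_i\lambda_i\,df_i/f_i$. As in \cite{CDFV}, we consider
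\[
\OSigma=\overline{\{(x,\lambda)\in M\times\K^n\mid\omega_\lambda(x)=0\}}\subset V\times\K^n
\]
and the corresponding subvariety $\X$ of $\PP V\times\PP^{n-1}$. Write $T_\A(X,Y)=\sum t_{ij}X^iY^j$ for the Tutte polynomial, and $\chi^+(\A,s,t)=s^\ell\chi(\A,t/s)$ for the homogenized characteristic polynomial. Over the complex numbers, Denham, Garrousian and Schulze \cite[Thm.~1.1]{DGS} proved that
\begin{equation}\label{eq:DGS}
[\X]=\chi^+(\A,-h,k-h)=\sum_{i=1}^\ell t_{i0}h^{\ell-i}k^i
\end{equation}
in the Chow ring of $\PP V\times\PP^{n-1}$, where $h$ and $k$ are the two hyperplane classes.

Formula \eqref{eq:DGS} has since been extended to very affine varieties \cite{Huh13,MRWW} and to arbitrary matroids \cite{ADH}. The Tutte polynomial has been expressed through classes on Grassmannians \cite{FS12} and on permutohedral varieties \cite{BEST}. Less is known about $\OSigma$ beyond its class. Its coordinate ring is resolved by logarithmic forms when $\A$ is tame \cite{CDFV}, and its ideal is determinantal when $\A$ is generic \cite{KSSW}. In general, however, the ideal is not even generated by the equations that come from logarithmic derivations \cite{DSt,KKMSW}.

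Let $S$ be the bigraded coordinate ring of $V\times\K^n$, and $\p\subset S$ the prime ideal of $\OSigma$. The Grothendieck ring of finitely generated bigraded $S$-modules is $\Z[t^{\pm1},u^{\pm1}]$. The classes of a module $U$ and of the two kinds of hyperplanes are
\[
[U]=(1-t)^\ell(1-u)^n\Hilb(U;t,u),\qquad h=1-t,\qquad k=1-u.
\]
One may therefore ask whether \eqref{eq:DGS} holds in this ring. For the module $S/\p$ it does not. If $\A$ is a free complex arrangement with exponents $d_i+1$, then $[S/\p]=\prod_i(1-t^{d_i}u)$, of which \eqref{eq:DGS} is just the leading form. For general $\A$, already the next term fails to be combinatorial (Example~\ref{ex:ziegler}). Our main result is that there is exactly one Cohen--Macaulay module for which the formula needs no correction.

\begin{thm}\label{thm:K}
For every arrangement $\A$ there is a bigraded Cohen--Macaulay $S/\p$-module $N$, unique up to isomorphism, such that
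\[
[N]=\chi^+(\A,-h,k-h)\in\Z[t^{\pm1},u^{\pm1}].
\]
Up to a shift of degree, $N$ is the ideal of $S/\p$ generated by the products $\prod_{i\notin B}f_i$, where $B$ runs over the bases of $\A$. Its minimal free resolution is linear, with Betti numbers
\begin{equation}\label{eq:betti}
\sum_{p,q}\dim\Tor^S_{p+q}(N,\K)_{p,q}\;t^pu^q=\sum_{i=1}^\ell t_{i0}(1+t)^{\ell-i}(1+u)^i .
\end{equation}
\end{thm}

Since $N$ has rank one, \eqref{eq:DGS} follows by taking leading forms; the proof does not use it. The Hilbert series of $N$ is the asymptotic expression of \cite[Thm.~5.4]{DGS} with no error term. The set-theoretic deletion-restriction formula \cite[Thm.~3.1]{DGS} becomes a short exact sequence (Theorem~\ref{thm:delres}).

In other words, $N$ is an Ulrich module of rank one. Eisenbud and Schreyer \cite{ES03} showed that such modules give determinantal formulas for Chow forms. Here the matrices can be written down directly. Embed $V$ in $\K^n$ by the $f_i$, and let $g_1,\dots,g_n$ be the coordinate functions on the orthogonal space $V^\perp$. The map
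\begin{equation}\label{eq:param}
V\times V^\perp\to\OSigma,\qquad (x,y)\mapsto\bigl(x,\,f_1(x)g_1(y),\dots,f_n(x)g_n(y)\bigr)
\end{equation}
is birational, and we use it to regard linear forms on $V\times\K^n$ as polynomials in $x$ and $y$. Let $\cP\subset\K[V]$ be the span of the products $\prod_{i\in I}f_i$ with $I$ disjoint from some basis. Let $\cP^\perp\subset\K[V^\perp]$ be the span of the products $\prod_{i\in I}g_i$ with $I$ contained in some basis, and put
\[
\cQ=\{q\in\cP^\perp\mid g_iq\in\cP^\perp\text{ for all }i\}.
\]
These three spaces are graded by degree. Set $\mu=T_\A(1,0)=|\chi(\A,0)|$.

\begin{thm}\label{thm:chow}
\leavevmode
\begin{enumerate}
\item[(a)] The spaces $\cP_{n-\ell}$ and $\cQ$ have dimension $\mu$. For linear forms $z=(z_1,\dots,z_n)$ on $V\times\K^n$, the Jacobian
\[
J(z)=\det\frac{\partial(z_1,\dots,z_n)}{\partial(x,y)}
\]
lies in $\cP_{n-\ell}\otimes\cQ$. The determinant of its $\mu\times\mu$ matrix of coefficients is the Chow form of $\PP\OSigma\subset\PP(V\oplus\K^n)$.
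\item[(b)] Let $0\le i<\ell<n$. For linear forms $z_1,\dots,z_i$ on $V$ and $z_{i+1},\dots,z_{n-1}$ on $\K^n$, the map
\[
\cQ_{\ell-i}^{\oplus i}\oplus\cQ_{\ell-i-1}^{\oplus(n-1-i)}\to\sum_{e=1}^n\bigl(f_e\cQ_{\ell-i}+f_eg_e\cQ_{\ell-i-1}\bigr),
\qquad (q_m)\mapsto\sum_m z_mq_m,
\]
has a square matrix. Its determinant is the resultant of $z_1,\dots,z_{n-1}$ on $\X$.
\end{enumerate}
\end{thm}

The resultants in (b) are the multigraded Chow forms of $\X$ (see \S\ref{ss:res}). The coefficients of \eqref{eq:DGS} are their degrees.

Both theorems come from a construction in which $V$ and $V^\perp$ are treated alike. Let $\Gamma\subset\PP(\K\oplus V\oplus V^\perp\oplus\K^n)$ be the projective closure of the graph of the map $(x,y)\mapsto(f_i(x)g_i(y))_i$. Its homogeneous coordinate ring has a $\Z^3$-grading, described in \S\ref{ss:critical}.

\begin{thm}\label{thm:tutte}
The space $\cP$ generates a trigraded Ulrich module $\tN$ of rank one on $\Gamma$, and
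\begin{equation}\label{eq:tutte}
\Hilb(\tN;t,u,v)=\frac{1}{(1-tv/u)(1-u)^n}\;T_\A\Bigl(\frac{1-u}{1-t},\,\frac{v(1-u)}{u(1-v)}\Bigr).
\end{equation}
The part of $\tN$ of degree zero in $v$ is $N$. The Chow form of $\Gamma$ is the determinant of the matrix of coefficients of \eqref{eq:Delta}, whose size is the number of bases of $\A$.
\end{thm}

The closest precedent we know is the work of Kummer and Vinzant \cite{KV19}. They found a determinantal Chow form and a rank one Ulrich sheaf for a different variety of degree $\mu$, the reciprocal linear space. The Betti numbers \eqref{eq:betti} with $p=0$ are the ranks in the linear complex that Eisenbud, Popescu and Yuzvinsky \cite{EPY} attach to the Orlik--Solomon algebra. Our proofs combine three known ingredients. The parametrization \eqref{eq:param} appears in \cite{HS14,DSt}. The spaces $\cP$ and $\cQ$ are, in characteristic zero, the central zonotopal space of $\A$ and the internal zonotopal space of its dual \cite{DR90,HR11}; see also \cite{CL26}. Finally, \eqref{eq:Delta} is the B\'ezoutian of Cayley and Dixon. When the matroid is uniform, the last assertion of Theorem~\ref{thm:tutte} amounts to the classical B\'ezout formula for a bilinear resultant (see \cite{DE03}). For every other matroid, the classical determinant vanishes identically on the systems considered here.

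%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the sake of induction, we allow an arrangement to be any family $\A=(f_i)_{i\in E}$ of $n$ linear forms that span $V^*$. Forms may be proportional or zero. The exception is that all $f_i$ are assumed nonzero in statements that involve $\OSigma$, $\X$ or $\p$. Graded modules are finitely generated, and unadorned tensor products are over $\K$.

\subsection{Combinatorics}

The forms $g_i$ on $V^\perp\subset\K^E$ make up the dual arrangement $\A^\perp$, whose bases are the complements of the bases of $\A$. An element $e$ is a \emph{loop} if $f_e=0$, a \emph{bridge} if $g_e=0$, and \emph{ordinary} otherwise. Put
\[
R=\K[V],\qquad R^\perp=\K[V^\perp],\qquad P=R\otimes R^\perp .
\]

Let $e$ be ordinary. The deletion $\A'$ consists of the $f_i$ with $i\ne e$ on $V$, and its dual consists of the $g_i$ with $i\neq e$ on $\ker g_e$. The restriction $\A''$ consists of the $f_i$ with $i\ne e$ on $\ker f_e$, and its dual consists of the $g_i$ with $i\ne e$ on $V^\perp$. Objects attached to $\A'$ and $\A''$ carry one and two primes. Thus
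\[
P'=P/(g_e),\qquad P''=P/(f_e).
\]

The Tutte polynomial is determined by two rules \cite{BO92}. If $e$ is ordinary, then $T_\A=T_{\A'}+T_{\A''}$. If no element is ordinary, then $T_\A=X^\ell Y^{n-\ell}$. The number of bases is $b=T_\A(1,1)$. If there are no loops, then $t_{\ell0}=1$ and $\chi^+(\A,-h,k-h)=h^\ell T_\A(k/h,0)$.

\subsection{Products of linear forms}

Write $f^I=\prod_{i\in I}f_i$. By definition, $\cP$ is spanned by the $f^I$ for which $I$ is independent in $\A^\perp$, and $\cP^\perp$ is the same space for the dual arrangement. Call $\xi\in\K^E$ \emph{general} for $\A$ if $\sum c_i\xi_i\ne0$ for each linear dependence $\sum c_if_i=0$ of minimal support. For a basis $B$, let $x_B\in V$ be the point where $f_i=\xi_i$ for all $i\in B$. The following lemma is well known \cite{DR90,HR11}. We include a proof valid in any characteristic.

\begin{lem}\label{lem:basis}
If $\xi$ is general, then the $b$ points $x_B$ are distinct, and the $b$ polynomials $\pi_B=\prod_{i\notin B}(f_i-\xi_i)$ form a basis of $\cP$.
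\end{lem}

\begin{proof}
For $i\notin B$, the dependence supported in $B\cup\{i\}$ shows that $f_i(x_B)\ne\xi_i$. Hence $\pi_{B_1}(x_{B_2})\ne0$ if and only if $B_1=B_2$. So the points are distinct and the $\pi_B$ are linearly independent.

The products $\prod_{i\in I}(f_i-\xi_i)$, with $I$ independent in $\A^\perp$, span $\cP$, because subsets of independent sets are independent. If $|I|<n-\ell$, then $E\setminus I$ contains the support $Z$ of a minimal dependence, and $\sum_{i\in Z}c_i(f_i-\xi_i)$ is a nonzero constant. Multiplying by it expresses the product for $I$ through the products for the sets $I\cup\{i\}$, $i\in Z$. The complement of each such set still spans $V^*$. By descending induction on $|I|$, the $\pi_B$ span $\cP$.
\end{proof}

\subsection{Critical sets}\label{ss:critical}

Let $C=\K[a_i\mid i\in E]$ and $S=R\otimes C$, with $\deg f_i=(1,0)$ and $\deg a_i=(0,1)$. We make $P$ an $S$-algebra by $a_i\mapsto f_ig_i$, and define
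\[
N=S\cdot\cP_{n-\ell}\subset P,
\]
bigraded so that $\cP_{n-\ell}$ lies in bidegree $(0,0)$.

Suppose that there are no loops. For $x\in M$, we have $\omega_\lambda(x)=0$ if and only if $(\lambda_i/f_i(x))_i\in V^\perp$. So \eqref{eq:param} identifies $M\times V^\perp$ with a dense open subset of $\OSigma$. It follows that $\OSigma$ is irreducible of dimension $n$ and codimension $\ell$, and that
\[
S/\p=R[f_ig_i\mid i\in E]\subset P
\]
has the same fraction field as $P$. The module $N$ is a nonzero ideal of this ring, hence of rank one.

Now allow loops again. Let $\tS=P\otimes C[\tau]$, with $f_i$, $g_i$, $a_i$ and $\tau$ of degree one. The substitution $a_i\mapsto f_ig_i$, $\tau\mapsto1$ maps $\tS_1$ onto
\[
\cL=\operatorname{span}\{1,\,f_i,\,g_i,\,f_ig_i\mid i\in E\}\subset P,
\]
and we use the same letter for a linear form and its image. Define
\[
\tN=\bigoplus_{d\ge0}\tN_d,\qquad \tN_d=\cL^d\,\cP\subset P .
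\]
A linear form acts by multiplication $\tN_d\to\tN_{d+1}$, and this makes $\tN$ a graded $\tS$-module generated by $\tN_0=\cP$. The homogeneous coordinate ring of $\Gamma$ is $\bigoplus_d\cL^d\tau^d\subset P[\tau]$, and its fraction field is that of $P[\tau]$. Since $\tN\cong\bigoplus_d\tN_d\tau^d\subset P[\tau]$, the module $\tN$ is torsion-free of rank one over this ring.

We refine the grading of $\tS$ by
\[
\deg f_i=(1,0,0),\quad\deg a_i=(0,1,0),\quad\deg g_i=(0,0,1),\quad\deg\tau=(1,-1,1),
\]
and use the variables $t,u,v$ for the three coordinates. An element of $\tN_d$ that is homogeneous of degree $\alpha$ in $x$ and $\beta$ in $y$ is given the degree
\begin{equation}\label{eq:grading}
d\,(1,-1,1)+(\alpha-n+\ell)\,(0,1,-1)+\beta\,(-1,1,0).
\end{equation}
Then $\tN$ is a trigraded module, and the generators $\cP_{n-\ell-j}$ have degree $(0,-j,j)$ for $j\ge0$. So the third degree is nonnegative on $\tS$ and on $\tN$, and the parts on which it vanishes are $S$ and $N$.

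\begin{exa}\label{ex:three}
For $f=(x_1,x_2,x_1+x_2)$ we may take $g=(y,y,-y)$. Then $\p=(a_1+a_2+a_3,\;x_1a_2-x_2a_1)$, and $N$ is the ideal $(x_1,x_2)$ of $S/\p$. One finds $[S/\p]=k^2+hk-hk^2$, whereas $[N]=k^2+hk$.
\end{exa}

\subsection{Ulrich modules and multidegrees}\label{ss:ulrich}

Let $U\neq0$ be a graded module of dimension $d$ over a standard graded polynomial ring $A$. It is an \emph{Ulrich module} if there are linear forms $z=(z_1,\dots,z_d)$ for which the map $\K[z]\otimes U_0\to U$ is bijective. Equivalently, $U$ is Cohen--Macaulay and its Hilbert series is $r/(1-s)^d$ for a constant $r$ (see \cite[\S2]{ES03}). In that case any linear system of parameters of $U$ can serve as $z$. For multigraded modules, these notions refer to the total degree.

Complete $z$ to a basis of $A_1$ by $w_1,\dots,w_c$. The $w_i$ act on the Ulrich module $U=\K[z]\otimes U_0$ by commuting matrices $\Theta_i$ whose entries are linear in $z$. The operators $w_i-\Theta_i$ on $A\otimes U_0$ are monic in distinct variables, so they form a regular sequence, and the quotient is $U$. Their Koszul complex is thus a linear free resolution of $U$, with $p$-th term $A(-p)^{r\binom cp}$.

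We also use the multidegree $\mdeg\OSigma$. This is a form of degree $\ell$ in $h$ and $k$ whose image in the Chow ring is $[\X]$. If $U$ is a bigraded $S/\p$-module of rank $\rho$, then the expansion of $[U]$ in $h$ and $k$ is
\begin{equation}\label{eq:mdeg}
[U]=\rho\cdot\mdeg\OSigma+(\text{terms of degree}>\ell);
\end{equation}
see \cite[\S8.5]{MS05}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A deletion-restriction sequence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an ordinary element $e$ we have $\tS'=\tS/(a_e,g_e)$ and $\tS''=\tS/(a_e,f_e)$. So $\tN'$ and $\tN''$ are $\tS$-modules.

\begin{thm}\label{thm:delres}
If $e$ is ordinary, then $a_e$ is a nonzerodivisor on $\tN$ and on $N$, and there are exact sequences
\begin{gather}
0\to\tN'\to\tN/a_e\tN\to\tN''\to0,\label{eq:ses}\\
0\to N'\to N/a_eN\to N''\to0\label{eq:sesN}
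\end{gather}
of trigraded $\tS$-modules and of bigraded $S$-modules, respectively.
\end{thm}

We first show that $\tN$ is an Ulrich module. Exactness will then follow by counting dimensions.

Choose linear coordinates $x$ on $V$ and $y$ on $V^\perp$. For a column $z=(z_0,\dots,z_n)$ of elements of $\cL$, put
\begin{equation}\label{eq:Delta}
\Delta(z)=\det\bigl[\,z\;\big|\;\partial_xz\;\big|\;\partial_yz\,\bigr]\in R\otimes R^\perp ,
\end{equation}
where the three blocks have $1$, $\ell$ and $n-\ell$ columns. This expression is multilinear and alternating in the $z_m$. Elements of $\cL$ have degree at most one in $x$ and at most one in $y$. Hence $\partial_xz$ depends only on $y$, while $\partial_yz$ depends only on $x$, and
\begin{equation}\label{eq:affine}
\begin{aligned}
z(x,y)-z(x',y)&=\partial_xz(y)\cdot(x-x'),\\
z(x,y)-z(x,y')&=\partial_yz(x)\cdot(y-y').
\end{aligned}
\end{equation}

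Let $z^{m\to w}$ denote the result of replacing $z_m$ by $w$. By a \emph{partial evaluation} we mean a map $\varphi\colon\cP\otimes\cP^\perp\to P$ of the form $\id\otimes\psi$ or $\psi\otimes\id$, where $\psi$ is a linear functional. An element of a tensor product of two spaces is \emph{nondegenerate} if its matrix of coefficients is invertible.

\begin{lem}\label{lem:Delta}
Let $z_0,\dots,z_n,w\in\cL$.
\begin{enumerate}
\item[(a)] $\Delta(z)\in\cP\otimes\cP^\perp$.
\item[(b)] For each partial evaluation $\varphi$, we have
\[
w\,\varphi(\Delta(z))=\sum_{m=0}^nz_m\,\varphi(\Delta(z^{m\to w})).
\]
\item[(c)] Number $E$ from $1$ to $n$, and let $\xi,\eta\in\K^E$. If $z_0=1$ and $z_i=(f_i-\xi_i)(g_i-\eta_i)$ for $i\in E$, then
\[
\Delta(z)=\sum_Bc_B\prod_{i\notin B}(f_i-\xi_i)\prod_{i\in B}(g_i-\eta_i),
\]
where $B$ runs over the bases and all $c_B$ are nonzero constants.
\end{enumerate}
\end{lem}

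\begin{proof}
(a) By \eqref{eq:affine}, the first column in \eqref{eq:Delta} may be replaced by $z(0,y)$. Then only the block $\partial_yz$ involves $x$. By multilinearity, we may assume that each $z_m$ is one of the elements $1,f_i,g_i,f_ig_i$. Each nonzero row of $\partial_yz$ is then $\partial_yg_i$ or $f_i\,\partial_yg_i$ for some $i$. In a nonzero maximal minor, the indices $i$ that occur form a basis of $\A^\perp$. The minor is a constant times $f^I$ for a subset $I$ of that basis, so it lies in $\cP$. Laplace expansion gives $\Delta(z)\in\cP\otimes R^\perp$. By symmetry $\Delta(z)\in R\otimes\cP^\perp$, and the intersection of these two spaces is $\cP\otimes\cP^\perp$.

(b) Put $\hat z=(w,z_0,\dots,z_n)$. By \eqref{eq:affine},
\[
\det\bigl[\,\hat z(x,y)\;\big|\;\hat z(x,y')\;\big|\;\partial_x\hat z(y')\;\big|\;\partial_y\hat z(x)\,\bigr]=0 .
\]
Expansion along the first column gives
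\[
w(x,y)\,\Delta(z)(x,y')=\sum_mz_m(x,y)\,\Delta(z^{m\to w})(x,y').
\]
Applying $\psi$ in the variables $y'$ proves the claim for $\varphi=\id\otimes\psi$. The other case is symmetric.

(c) Here $\Delta(z)$ is the determinant of the $n\times n$ matrix with rows
\[
\bigl[\,(g_i-\eta_i)\,\partial_xf_i\;\big|\;(f_i-\xi_i)\,\partial_yg_i\,\bigr].
\]
Laplace expansion gives the formula, with $c_B=\pm\det(\partial_xf_i)_{i\in B}\det(\partial_yg_i)_{i\notin B}$.
\end{proof}

\begin{prp}\label{prop:ulrich}
The module $\tN$ is an Ulrich module, with Hilbert series $b/(1-s)^{n+1}$ in the total degree. There are $z_0,\dots,z_n\in\tS_1$ for which $\Delta(z)$ is nondegenerate, and for any such forms, $\K[z]\otimes\cP\to\tN$ is bijective.
\end{prp}

\begin{proof}
Suppose that $\Delta(z)$ is nondegenerate. Then every element of $\cP$ has the form $(\id\otimes\psi)\Delta(z)$, so $\cL\cP=\sum_mz_m\cP$ by Lemma~\ref{lem:Delta}(a),(b). By induction on the degree, $\K[z]\otimes\cP\to\tN$ is surjective.

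Now take $z$ as in Lemma~\ref{lem:Delta}(c), with $\xi$ general for $\A$ and $\eta$ general for $\A^\perp$. In the bases given by Lemma~\ref{lem:basis}, the matrix of $\Delta(z)$ is diagonal with entries $c_B$. So $\Delta(z)$ is nondegenerate. Since $1\in\cP$, we have $P=\bigcup_d\tN_d$. As $z_0=1$, it follows that
\begin{equation}\label{eq:free}
\K[z_1,\dots,z_n]\otimes\cP\to P
\end{equation}
is surjective. Thus $(z_1,\dots,z_n)$ is a finite map between affine spaces of dimension $n$, and is therefore flat. Its fiber over $0$ contains the $b$ distinct points $(x_B,y_B)$, where $y_B$ is defined by $g_i(y_B)=\eta_i$ for $i\notin B$. Hence $P$ is a projective $\K[z_1,\dots,z_n]$-module of rank at least $b$. The source of \eqref{eq:free} is free of rank $b$, so \eqref{eq:free} is bijective.

Restricting \eqref{eq:free} to polynomials of degree at most $d$ shows that $\K[z]_d\otimes\cP\to\tN_d$ is injective. This proves the first assertion. For any other $z$ with $\Delta(z)$ nondegenerate, the surjection $\K[z]\otimes\cP\to\tN$ is bijective by comparison of Hilbert series.
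\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delres}]
The element $a_e$ acts as multiplication by $f_eg_e\ne0$ in the domain $P$, so it is a nonzerodivisor.

Let $I\subset E\setminus\{e\}$. Then $I$ is independent in $(\A'')^\perp$ exactly when it is independent in $\A^\perp$. It is independent in $(\A')^\perp$ exactly when $I\cup\{e\}$ is independent in $\A^\perp$. Hence reduction modulo $f_e$ maps $\cP$ onto $\cP''$, and $f_e\cP'\subset\cP$. Moreover, $\cL$ maps onto both $\cL'$ and $\cL''$.

Reduction modulo $f_e$ therefore gives a surjection $\tN/a_e\tN\to\tN''$. Its kernel $K$ has the graded pieces
\[
K_d=(\tN_d\cap f_eP)\big/f_eg_e\tN_{d-1}.
\]
By Proposition~\ref{prop:ulrich}, the Hilbert series of $K$ is $(b-b'')/(1-s)^n=b'/(1-s)^n$, which is that of $\tN'$. Division by $f_e$, followed by reduction modulo $g_e$, defines a linear map $K_d\to P'$. Since $f_e\cL^d\cP'\subset\tN_d$, its image contains $\tN'_d$. But $\dim K_d=\dim\tN'_d$, so the map is a bijection onto $\tN'_d$. These bijections commute with multiplication by $\cL$, and hence $K\cong\tN'$.

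Restriction leaves $n-\ell$ unchanged. Deletion lowers $n-\ell$ by one, and division by $f_e$ lowers the degree in $x$ by one. So both maps preserve \eqref{eq:grading}, which proves \eqref{eq:ses}. The part of third degree zero is \eqref{eq:sesN}.
\end{proof}

In total degree zero, \eqref{eq:ses} is the familiar exact sequence of central zonotopal spaces,
\begin{equation}\label{eq:sesP}
0\to\cP'\xrightarrow{\;f_e\;}\cP\to\cP''\to0.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Grothendieck ring formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:K}. The first two propositions give the class and the resolution of $N$. The third is a stronger form of uniqueness.

\begin{prp}\label{prop:hilb}
Formula \eqref{eq:tutte} holds, and
\begin{equation}\label{eq:hilbN}
\Hilb(N;t,u)=\sum_i\frac{t_{i0}}{(1-t)^i(1-u)^{n-i}} .
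\end{equation}
\end{prp}

\begin{proof}
Suppose that no element is ordinary. Then all $f_ig_i$ vanish, and $\cP=\K$ lies in degree $(0,\ell-n,n-\ell)$. So $\tN$ is a shifted copy of $P[\tau]$, with Hilbert series
\[
\frac{(v/u)^{n-\ell}}{(1-tv/u)(1-t)^\ell(1-v)^{n-\ell}} .
\]
This agrees with \eqref{eq:tutte} for $T_\A=X^\ell Y^{n-\ell}$. If $e$ is ordinary, Theorem~\ref{thm:delres} gives
\[
(1-u)\Hilb(\tN)=\Hilb(\tN')+\Hilb(\tN''),
\]
and \eqref{eq:tutte} follows by induction on $n$. Setting $v=0$ yields \eqref{eq:hilbN}.
\end{proof}

For the rest of this section, $\A$ has no loops.

\begin{prp}\label{prop:N}
The module $N$ is an Ulrich module of dimension $n$ with $\mu$ generators. Its class is $\chi^+(\A,-h,k-h)$, and \eqref{eq:betti} holds.
\end{prp}

\begin{proof}
By \eqref{eq:hilbN}, we have $[N]=\sum_it_{i0}(1-t)^{\ell-i}(1-u)^i$, as claimed. The minimal trigraded free resolution of $\tN$ is linear, by Proposition~\ref{prop:ulrich}, and all its generators have nonnegative third degree. Its part of third degree zero is therefore a linear free resolution of $N$ over $S$.

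In a linear resolution, a generator of bidegree $(p,q)$ occurs only in homological degree $p+q$, where it contributes $(-t)^p(-u)^q$ to $[N]$. This proves \eqref{eq:betti}. In particular the resolution has length $\ell$, which is the codimension of $\OSigma$, so $N$ is Cohen--Macaulay. Its Hilbert series in the total degree is $\mu/(1-s)^n$.
\end{proof}

\begin{prp}\label{prop:unique}
Let $U$ be a bigraded $S/\p$-module that is generated in bidegree $(0,0)$ and is an Ulrich module of dimension $n$. Then $U\cong N^{\oplus\rho}$, where $\rho$ is the rank of $U$.
\end{prp}

\begin{proof}
The resolution of $U$ is linear of length $\ell$, and its generators have nonnegative bidegrees. So $[U]$ is a polynomial of degree at most $\ell$ in $t,u$, hence also in $h,k$. By \eqref{eq:mdeg}, applied to $U$ and to $N$,
\begin{equation}\label{eq:rho}
[U]=\rho\,[N].
\end{equation}
Since $t_{\ell0}=1$, the coefficient of $u^\ell$ shows that $\Tor_\ell^S(U,\K)_{0,\ell}$ has dimension $\rho$. Computed from the Koszul complex of $S$, this space is
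\[
Z=\ker\Bigl({\textstyle\bigwedge^{\ell}}C_1\otimes U_{0,0}\to{\textstyle\bigwedge^{\ell-1}}C_1\otimes U_{0,1}\Bigr).
\]
We claim that $Z\cong\Hom_S(N,U)_{0,0}$.

Let $F$ be the fraction field of $R$. Then $F\otimes_RS/\p=F\otimes R^\perp$ is a polynomial ring over $F$, graded by the second degree. Since $U$ is a maximal Cohen--Macaulay $S/\p$-module, it is torsion-free, and it embeds in its localization $F\otimes_RU$. The latter is a graded maximal Cohen--Macaulay module over a polynomial ring, so it is free. As it is generated in degree zero, we get
\[
F\otimes_RU=R^\perp\otimes U_F,\qquad\text{where } U_F=F\otimes_RU_{*,0}.
\]

The kernel $W$ of the surjection $F\otimes C_1\to F\otimes R^\perp_1$, $a_i\mapsto f_ig_i$, has the basis $\sum_i(\partial f_i/\partial x_j)\,a_i/f_i$, for $1\le j\le\ell$. The kernel of the Koszul map
\[
F\otimes{\textstyle\bigwedge^\ell}C_1\to F\otimes{\textstyle\bigwedge^{\ell-1}}C_1\otimes R^\perp_1
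\]
consists of the elements whose contraction with every functional vanishing on $W$ is zero. This is the line $\bigwedge^\ell W$, which is spanned by
\[
\Omega=\sum_B\det(\partial_xf_i)_{i\in B}\;f^{E\setminus B}\;{\textstyle\bigwedge_{i\in B}}a_i .
\]
It follows that $Z$ consists of the elements $\Omega\otimes m$, with $m\in U_F$, for which $f^{E\setminus B}m\in U_{0,0}$ for every basis $B$. On the other hand, $F\otimes_RN=F\otimes R^\perp$. So a homomorphism $N\to U$ of bidegree $(0,0)$ is multiplication by a unique $m\in U_F$, subject to exactly the same conditions. This proves the claim, and thus
\begin{equation}\label{eq:hom}
\dim\Hom_S(N,U)_{0,0}=\rho .
\end{equation}

A basis of this space defines a map $\phi\colon N^{\oplus\rho}\to U$. Let $z$ be a linear system of parameters of $S/\p$. Since $U=\K[z]\otimes U_0$ and $N=\K[z]\otimes N_0$, the image of $\phi$ is $\K[z]\otimes\phi(N_0^{\oplus\rho})$. The image therefore satisfies the hypotheses of the proposition. Every homomorphism $N\to U$ of bidegree $(0,0)$ factors through it, so its rank is $\rho$ by \eqref{eq:hom}. By \eqref{eq:rho}, the source, the image and the target of $\phi$ have the same Hilbert series. Hence $\phi$ is an isomorphism.
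\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Proposition~\ref{prop:N}, only uniqueness remains. Let $U$ be a bigraded Cohen--Macaulay $S/\p$-module with $[U]=[N]$. It has the Hilbert series \eqref{eq:hilbN}, so it is an Ulrich module of dimension $n$. It is thus generated by its part of total degree zero, which lies in bidegree $(0,0)$. Its rank is one by \eqref{eq:mdeg}, and Proposition~\ref{prop:unique} gives $U\cong N$.
\end{proof}

\begin{rmk}
If an arrangement is not essential, then $\OSigma$ is the product of a vector space with the variety of the essentialization. Adjoining variables to $S$ and $N$ changes neither the class nor the Betti numbers. So Theorem~\ref{thm:K} and \eqref{eq:mdeg} give \eqref{eq:DGS} for all central arrangements, in every characteristic.
\end{rmk}

\begin{exa}\label{ex:ziegler}
No combinatorial formula is possible for the structure sheaf. By \cite[Ex.~5.7]{DGS}, Ziegler's two arrangements of nine planes in $\mathbb C^3$ have the same matroid, while the Hilbert series of their rings $S/\p$ differ by $t^4u/(1-u)^8$. Adding a bridge divides both series by $1-t$. We obtain two varieties $\X\subset\PP^3\times\PP^9$ of dimension $8$, with the same matroid, whose Hilbert polynomials differ in degree $7$.

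In contrast, both of Ziegler's arrangements have $T_\A(X,0)=X^3+6X^2+15X$. For each of them, $N$ has a linear resolution with ranks $22,66,66,22$. The last term has $1$, $6$ and $15$ generators in bidegrees $(0,3)$, $(1,2)$ and $(2,1)$.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to Chow forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Jacobian}

Let $z=(z_1,\dots,z_n)$ be a tuple of elements of $S_1=V^*\oplus C_1$. As polynomials on $V\times V^\perp$, they are homogeneous of degree one in $x$. If we replace the first column of \eqref{eq:Delta} by its value at $x=0$, we obtain
\begin{equation}\label{eq:DeltaJ}
\Delta(z_0,z)=z_0(0,y)\,J(z)\qquad\text{for all }z_0\in\cL.
\end{equation}
In particular $\Delta(1,z)=J(z)$, and $\Delta(w,z)=0$ for $w\in S_1$. So Lemma~\ref{lem:Delta}(b) gives
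\begin{equation}\label{eq:cramer}
w\,\varphi(J(z))=\sum_{m=1}^nz_m\,\varphi(J(z^{m\to w}))
\end{equation}
for every $w\in S_1$ and every partial evaluation $\varphi$.

\begin{lem}\label{lem:J}
We have $J(z)\in\cP_{n-\ell}\otimes\cQ$. Both factors have dimension $\mu$, and $J(z)$ is nondegenerate in this tensor product for some $z$.
\end{lem}

\begin{proof}
By \eqref{eq:DeltaJ} and Lemma~\ref{lem:Delta}(a), both $J(z)$ and all $g_iJ(z)$ lie in $\cP\otimes\cP^\perp$. Moreover $J(z)$ is homogeneous of degree $n-\ell$ in $x$. This proves the first claim, and \eqref{eq:hilbN} gives $\dim\cP_{n-\ell}=\mu$.

Next we show $\dim\cQ\le\mu$, by induction on $n$. If no element is ordinary, then $\cP^\perp=\K$, and $\dim\cQ$ and $\mu$ both equal $1$ or $0$ according as $n=\ell$ or $n>\ell$. If $e$ is ordinary, then \eqref{eq:sesP} for $\A^\perp$ says that reduction modulo $g_e$ maps $\cP^\perp$ to $(\cP')^\perp$, with kernel $g_e(\cP'')^\perp$. It thus maps $\cQ$ to $\cQ'$. If $g_eq\in\cQ$, then $g_eq$ and all $g_eg_iq$ lie in the kernel, so $q\in\cQ''$. Hence $\dim\cQ\le\mu'+\mu''=\mu$.

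Finally, take $z_i=f_i(g_i-\eta_i)$ with $\eta$ general for $\A^\perp$. By Lemma~\ref{lem:Delta}(c),
\[
J(z)=\sum_Bc_B\,f^{E\setminus B}\prod_{i\in B}(g_i-\eta_i).
\]
The products over $B$ are linearly independent by Lemma~\ref{lem:basis}, and the $f^{E\setminus B}$ span $\cP_{n-\ell}$. So the matrix of $J(z)$ has rank $\mu$. Therefore $\dim\cQ=\mu$, and $J(z)$ is nondegenerate.
\end{proof}

From now on, $\A$ has no loops. The second factor of the Jacobian generates a companion module
\[
N^\dagger=S\cdot\cQ\subset P.
\]
To an element of $N^\dagger$ of degree $\alpha$ in $x$ and $\beta$ in $y$ we give the bidegree $(\alpha-\beta,\beta)$. Then $N^\dagger$ is a bigraded $S/\p$-module of rank one, and $\cQ_j$ lies in bidegree $(-j,j)$.

\begin{prp}\label{prop:dagger}
\leavevmode
\begin{enumerate}
\item[(a)] If $J(z)$ is nondegenerate, then $N=\K[z]\otimes\cP_{n-\ell}$ and $N^\dagger=\K[z]\otimes\cQ$.
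\item[(b)] We have $\cQ_j^*\cong\Tor_\ell^S(N,\K)_{j,\ell-j}$. In particular, $\dim\cQ_j=t_{\ell-j,0}$.
\item[(c)] Every generator in the minimal free resolution of $N^\dagger$ has a bidegree $(p,q)$ with $p\le0$ and $q\le\ell$.
\end{enumerate}
\end{prp}

\begin{proof}
By \eqref{eq:cramer}, the spaces $\cP_{n-\ell}$ and $\cQ$ generate $N$ and $N^\dagger$ over $\K[z]$. Both modules have rank one over $S/\p$. So both have dimension $n$ and the same multiplicity, which is $\mu$ by Proposition~\ref{prop:N}. They thus have rank $\mu$ over $\K[z]$, and their $\mu$ generators are bases. This proves (a). In particular, $N^\dagger$ is an Ulrich module.

For $U=N$ or $U=N^\dagger$, the space $\Tor_\ell^S(U,\K)$ has dimension $\mu$ and total degree $\ell$, by \S\ref{ss:ulrich}. So it is the space of Koszul cycles in $\bigwedge^\ell S_1\otimes U_0$. Since $\dim S_1=n+\ell$, a volume form identifies $\bigwedge^\ell S_1$ with $\bigwedge^nS_1^*$. The cycles then become the alternating maps $\gamma\colon S_1^n\to U_0$ that satisfy $w\,\gamma(z)=\sum_mz_m\gamma(z^{m\to w})$ for all $z$ and $w$. By \eqref{eq:cramer}, partial evaluation of $J$ therefore defines maps
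\[
\cQ^*\to\Tor^S_\ell(N,\K),\qquad\cP_{n-\ell}^*\to\Tor_\ell^S(N^\dagger,\K).
\]
They are injective because some $J(z)$ is nondegenerate, and hence they are bijective.

If $\ell-j$ of the $z_m$ lie in $V^*$ and the others lie in $C_1$, then $J(z)$ is homogeneous of degree $j$ in $y$. This means that
\[
J\in\bigoplus_j\bigl({\textstyle\bigwedge^\ell}S_1\bigr)_{j,\ell-j}\otimes\cP_{n-\ell}\otimes\cQ_j .
\]
With \eqref{eq:betti}, this gives (b). It also shows that $\Tor_\ell^S(N^\dagger,\K)$ lies in the single bidegree $(0,\ell)$. Since $N^\dagger$ is Cohen--Macaulay, the dual of its minimal resolution is the minimal resolution of a module generated in bidegree $(0,-\ell)$. All generators in that resolution have bidegree at least $(0,-\ell)$ in each coordinate, which gives (c).
\end{proof}

Formula \eqref{eq:cramer} also computes the matrices $\Theta_i$ of \S\ref{ss:ulrich}, and so makes the resolution of Theorem~\ref{thm:K} explicit. Regard $J(z)$ as a linear map $\cQ^*\to\cP_{n-\ell}$.

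\begin{cor}
Let $z_1,\dots,z_n,w_1,\dots,w_\ell$ be a basis of $S_1$ with $J(z)$ nondegenerate. Then the $\mu\times\mu$ matrices
\[
\Theta_i=\sum_{m=1}^nz_m\,J(z^{m\to w_i})\,J(z)^{-1},\qquad1\le i\le\ell,
\]
commute, and the Koszul complex of the $w_i-\Theta_i$ is a minimal free resolution of $N$. The ideal $\p$, being the annihilator of $N$, consists of the polynomials in $z,w$ that vanish under the substitution $w_i=\Theta_i$.\qed
\end{cor}

\subsection{The Chow forms of $\PP\OSigma$ and $\Gamma$}

Let $Y$ be an irreducible projective variety of dimension $d-1$ and degree $r$. The $d$-tuples of linear forms with a common zero on $Y$ form an irreducible hypersurface. Its equation, defined up to a scalar, is the \emph{Chow form} of $Y$, and has degree $r$ in each linear form \cite[Ch.~3, \S2]{GKZ}. We only need that this degree is at least $r$. That holds in any characteristic, since $d-1$ general hyperplanes meet $Y$ in $r$ distinct points.

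\begin{proof}[Proof of Theorem~\ref{thm:chow}(a)]
By Lemma~\ref{lem:J}, the determinant $D(z)$ of the matrix of $J(z)$ is a nonzero polynomial, homogeneous of degree $\mu$ in each $z_m$. If $D(z)\ne0$, then $N/(z)N$ has finite dimension by Proposition~\ref{prop:dagger}(a). The support of $N$ is $\OSigma$, so the $z_m$ then have no common zero on $\PP\OSigma$. Hence the Chow form divides $D$. Since $N$ has rank one and multiplicity $\mu$, the degree of $\PP\OSigma$ is $\mu$. The quotient is therefore a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
The assertions about $\tN$ were proved in \S\ref{ss:critical} and in Propositions~\ref{prop:ulrich} and~\ref{prop:hilb}. They show that $\Gamma$ has dimension $n$ and degree $b$. By Proposition~\ref{prop:ulrich}, the determinant of the matrix of $\Delta(z)\in\cP\otimes\cP^\perp$ is a nonzero polynomial of degree $b$ in each of $z_0,\dots,z_n$. Where it does not vanish, $\tN/(z)\tN$ has finite dimension. As in the previous proof, it is the Chow form.
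\end{proof}

\subsection{The resultants of $\X$}\label{ss:res}

Let $0\le i<\ell<n$, so that $\X$ is irreducible of dimension $n-2$. The tuples $z$ of Theorem~\ref{thm:chow}(b) are parametrized by
\[
\Pi=\PP(V^*)^{i}\times\PP(C_1)^{n-1-i}.
\]
The equations $z_1=\dots=z_{n-1}=0$ define an incidence variety in $\X\times\Pi$. It is a bundle of products of projective spaces over $\X$, and hence irreducible of dimension $\dim\Pi-1$. Let $Z\subset\Pi$ be its image. The push-forward of its fundamental cycle is a multiple of $Z$ if $Z$ is a hypersurface, and zero otherwise. The \emph{resultant}, or multigraded Chow form \cite{OsTr}, is an equation of this divisor. By the projection formula and \eqref{eq:DGS}, its degrees in the forms on $V$ and in the forms on $\K^n$ are, respectively,
\begin{equation}\label{eq:degrees}
\int[\X]\,h^{i-1}k^{n-1-i}=t_{i0}\qquad\text{and}\qquad\int[\X]\,h^{i}k^{n-2-i}=t_{i+1,0}.
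\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:chow}(b)]
Put $j=\ell-i$, and let $\sigma_z$ be the map in the statement. Since $N^\dagger$ vanishes in negative total degree, $\sigma_z$ is the entire part of bidegree $(1-j,j)$ of the Koszul complex of $z$ on $N^\dagger$.

Suppose that the $z_m$ are linearly independent and that $z\notin Z$. They then define a subvariety $Y\cong\PP^{j-1}\times\PP^i$ disjoint from $\X$. Let $G_\bullet$ be the minimal free resolution of $N^\dagger$. The associated complex of vector bundles is exact off $\X$, so its restriction to $Y$ is exact. Twist this restriction by $\cO(1-j,j)$. By Proposition~\ref{prop:dagger}(c), its terms become sums of line bundles $\cO_Y(\alpha,\beta)$ with $\alpha\ge-(j-1)$ and $\beta\ge-i$. Such a bundle has no higher cohomology, and its space of sections is $(S/(z))_{\alpha,\beta}$. Taking sections, we find that $G_\bullet\otimes_SS/(z)$ is exact in bidegree $(1-j,j)$. That is,
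\[
\Tor^S_\bullet(N^\dagger,S/(z))_{1-j,j}=0 .
\]
The Koszul complex of $z$ computes the same groups, so $\sigma_z$ is bijective.

A general $z$ satisfies these assumptions. So the matrix of $\sigma_z$ is square, and its determinant is not identically zero. The linearly dependent tuples have codimension at least two in $\Pi$. Hence the divisor of $\det\sigma_z$ is supported on the irreducible set $Z$, as is the divisor of the resultant. The determinant has degree $\dim\cQ_j$ in each form on $V$, and degree $\dim\cQ_{j-1}$ in each form on $\K^n$. By Proposition~\ref{prop:dagger}(b), these are the numbers \eqref{eq:degrees}. The two divisors therefore have the same class, and so they are equal.
\end{proof}

\begin{exa}
In Example~\ref{ex:three}, we have $\cP_1=\langle x_1,x_2\rangle$ and $\cQ=\langle1,y\rangle$. Eliminate $a_3$, and let $[ijm]$ denote the maximal minors of the matrix of three linear forms in $x_1,x_2,a_1,a_2$. Then
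\[
J(z)=[123]\,x_1+[124]\,x_2-[134]\,x_1y-[234]\,x_2y .
\]
The determinant of its matrix of coefficients is $[124][134]-[123][234]$. This is the value of $x_1a_2-x_2a_1$ at the common zero $([234],-[134],[124],-[123])$ of the three forms, in agreement with Theorem~\ref{thm:chow}(a).
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
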